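\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\title{\bf Sharp global well-posedness for the Korteweg-de Vries equation with fractional dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\E{\mathcal{E}}
\def\LL{\mathcal{L}}
\def\z{\mathbf{z}}
\def\HH{\mathbf{H}}
\def\bS{\mathbf{S}}
\def\eps{\varepsilon}

\begin{document}
\maketitle

{\bf Abstract.}\, We show that the equation
$u_t+u_{xxx}+|D_x|^{2\alpha}u+uu_x=0$, $0<\alpha\le1$, is globally
well-posed in $H^s(\R)$ with a smooth flow map if and only if
$s\ge\max(-1,-3/4-\alpha/2)$. In particular it is well-posed in
$H^{-1}(\R)$ for all $\alpha\ge1/2$. For $\alpha<1/2$, every datum in
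$H^{-1}(\R)$ has a global solution, and uniqueness and continuous
dependence hold on a dense $G_\delta$ set. For $s<-1$ and any $\alpha$,
the flow map has no point of continuity.

\section{Introduction}
This paper concerns the Cauchy problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}u_t+u_{xxx}+|D_x|^{2\alpha}u+uu_x=0, & t>0,\ x\in\R,\\
u(0)=u_0\in H^s(\R),&\end{array}\right.
\end{equation}
where $u$ is real valued, $0<\alpha\le1$, and $|D_x|^{2\alpha}$ has symbol
$|\xi|^{2\alpha}$. The question is how small $s$ can be.

Without dissipation the answer is known. After the work of Bourgain
\cite{B93}, the KdV equation was solved for $s>-3/4$, locally by Kenig,
Ponce and Vega \cite{KPV96} and globally in \cite{CKSTT}. The endpoint
$s=-3/4$ is treated in \cite{CCT,Guo,Kis}, and below it the flow is not
uniformly continuous on bounded sets \cite{CCT}. Buckmaster and Koch
\cite{BK} obtained a priori bounds and weak solutions in $H^{-1}$. Killip
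and Vi\c{s}an \cite{KV} proved well-posedness in this space by means of
commuting flows, and Molinet \cite{M} showed that continuity fails for
$s<-1$.

Dissipation destroys the conservation laws on which \cite{KV} relies.
Molinet and Ribaud proved that (\ref{eq}) is globally well-posed for
$s>-3/4$ \cite{MR01}, and for $s>-1$ when $\alpha=1$ \cite{MR02}. Vento
\cite{V} obtained the range $s>s_\alpha$, where
$$s_\alpha=-\frac34\quad(\alpha\le1/2),\qquad
s_\alpha=-\frac3{5-2\alpha}\quad(\alpha>1/2);$$
see also Guo and Wang \cite{GW}. Vento showed that his bilinear estimate
fails for $s\le s_\alpha$, and conjectured that $s_\alpha$ is the critical
index. For $\alpha=1$, Molinet and Vento \cite{MV} then proved
well-posedness in $H^{-1}$ and ill-posedness below. This was extended to
$\alpha>1$ in \cite{CGS}, which also reviews the results in homogeneous
spaces. For $0<\alpha<1$, the range $s>s_\alpha$ has, to our knowledge,
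remained the best one in $H^s(\R)$.

\vskip 0.3cm
We prove that the threshold for well-posedness with a smooth flow is
$$s^*_\alpha=\left\{\begin{array}{ll}-3/4-\alpha/2 & \textrm{if }\ 0<\alpha\le1/2,\\
-1 & \textrm{if }\ 1/2\le\alpha\le1,\end{array}\right.$$
and that it is attained. Since $s^*_\alpha<s_\alpha$ for $0<\alpha<1$, the
conjecture of \cite{V} is false for all these $\alpha$. We also solve
(\ref{eq}) in $H^{-1}$ for every $\alpha$, with uniqueness for generic data
when $\alpha<1/2$.

The proofs use transformations of Miura type. These do not commute with the
dissipation, but the defect is the quadratic expression
$2v|D_x|^{2\alpha}v-|D_x|^{2\alpha}(v^2)$, whose $L^1$ norm is exactly the
rate at which the linear flow dissipates $\|v\|_{L^2}^2$. It is therefore
integrable in time for data that are only in $L^2$.

For the local theory we add this defect to the generalized Miura system of
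Christ, Colliander and Tao \cite{CCT}. We solve the resulting system with
the linear estimates of \cite{KPV91,KPV93} and the parabolic gain of
derivatives. For the dissipative modified KdV equation, a gain below the
exponent $1/4$ was obtained earlier by Chen, Li and Miao \cite{CLM} in
Bourgain spaces. A related quadratic change of unknown was used for KdV in
Fourier--Lebesgue spaces by Chapouto, Correia and Ramos \cite{CCR}. For the
global bounds we use Gardner's form of the Miura map, in the spirit of
\cite{BK,KKL}, and we integrate in its parameter as in \cite{KVZ}.

\subsection{Notations}
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\alpha$
and the Sobolev indices. The Fourier transform is unitary. The norm and the
scalar product of $L^2(\R)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. For
$\kappa\ge1$ we set
$$\|f\|_{s,\kappa}=\|(\xi^2+\kappa^2)^{s/2}\widehat f\,\|,\qquad
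\|f\|_{H^s}=\|f\|_{s,1}.$$
If $-1\le s<0$ and $f\in H^s$, then $\|f\|_{s,\lambda}\to0$ as
$\lambda\to\infty$. Splitting at $|\xi|=\lambda$ gives
\begin{equation}\label{split}
\|f\|_{H^s}\lesssim\lambda\|f\|_{H^{-1}}+\|f\|_{s,\lambda},\qquad\lambda\ge1.
\end{equation}

Fix an even $\chi\in\C_0^\infty([-2,2])$ with $0\le\chi\le1$ and $\chi=1$
on $[-1,1]$. For $N\in\{1,2,4,\dots\}$, the operator $P_{\le N}$ has symbol
$\chi(\xi/N)$. We put $P_1=P_{\le1}$, $P_N=P_{\le N}-P_{\le N/2}$ for
$N\ge2$, and $f_N=P_Nf$. The subscript $T$ refers to the time interval
$[0,T]$. In $L^p_xL^q_T$ the time norm is taken first. Finally,
$$D^\alpha=|D_x|^\alpha,\quad \Lambda=|D_x|^{2\alpha},\quad
\LL=\partial_t+\partial_x^3+\Lambda,\quad U(t)=e^{-t\partial_x^3},\quad
W(t)=U(t)e^{-t\Lambda}.$$

A \emph{smooth solution} is a solution in $\C([0,\infty),H^\infty)$. An
\emph{$H^s$-solution} is a function
$$u\in\C([0,\infty),H^s)\cap\C((0,\infty),H^\infty)$$
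which satisfies the equation for $t>0$ and has $u(0)=u_0$. The solutions
constructed in \cite{V} are of this kind.

\subsection{Main results}
We begin with the estimate that controls rough solutions for all times.

\begin{theorem}\label{apriori}
Let $0<\alpha\le1$, $-1\le s<0$ and $R>0$. There is $\kappa_0=\kappa_0(R)$
such that every smooth solution with $\|u_0\|_{H^{-1}}\le R$ satisfies, for
all $\kappa\ge\kappa_0$,
\begin{equation}\label{ap}
\sup_{t\ge0}\|u(t)\|_{s,\kappa}^2+\int_0^\infty\|D^\alpha u(t)\|_{s,\kappa}^2\,dt
\lesssim\|u_0\|_{s,\kappa}^2 .
\end{equation}
\end{theorem}

Our main result is the following.

\begin{theorem}\label{main}
Let $0<\alpha\le1$ and $s\ge s_\alpha^*$. For every $u_0\in H^s(\R)$,
problem (\ref{eq}) has exactly one $H^s$-solution. For every $T>0$, the map
$u_0\mapsto u$ is smooth from $H^s$ to $\C([0,T],H^s)$. In the range
$s_\alpha^*\le s\le-3/4$ it is real analytic.
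\end{theorem}

When $\alpha<1/2$ we can go further, in a weaker sense.

\begin{theorem}\label{generic}
Let $0<\alpha<1/2$ and $-1\le s<s_\alpha^*$.
\begin{enumerate}
\item[(a)] For every $u_0\in H^s(\R)$, problem (\ref{eq}) has an
$H^s$-solution.
\item[(b)] There is a dense $G_\delta$ set $\mathcal G\subset H^s$,
containing $H^\infty$, with the following property. If $u_0\in\mathcal G$,
its $H^s$-solution $u$ is unique. Moreover, any $H^s$-solutions $u_n$ with
$u_n(0)\to u_0$ in $H^s$ converge to $u$ in $\C([0,T],H^s)$ for all $T>0$.
\end{enumerate}
\end{theorem}

The ranges of $s$ in both theorems cannot be lowered.

\begin{theorem}\label{opt}
Let $0<\alpha\le1$.
\begin{enumerate}
\item[(a)] Let $-1\le s<s_\alpha^*$ and $T>0$. No extension of the smooth
flow is Fr\'echet differentiable at $0$ as a map from $H^s$ to
$\C([0,T],H^s)$.
\item[(b)] Let $s<-1$. There are $\varphi\in\C_0^\infty(\R)$ and $c>0$ such
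that, for every $u_0\in H^s$, one can find smooth solutions $u_n$ and times
$t_n\to0$ with
$$u_n(0)\to u_0\ \textrm{ in }H^s,\qquad|(u_n(t_n)-u_n(0),\varphi)|\ge c.$$
In particular $(u_n)$ converges in $\C([0,T],\mathcal D'(\R))$ for no $T>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $1/2\le\alpha\le1$ the picture is complete: (\ref{eq}) is well-posed in
$H^s$ if and only if $s\ge-1$. For $\alpha<1/2$ and $-1\le s<s^*_\alpha$,
we do not know whether uniqueness and continuous dependence hold at every
datum, that is, whether one can take $\mathcal G=H^s$.
\end{remark}

\begin{remark}
The failure of the bilinear estimate in \cite{V} does not affect our
argument, because we do not iterate on $u$. The $\C^2$ ill-posedness result
of \cite{MR02} for $\alpha<1$ concerns the homogeneous spaces $\dot H^s$.
For $\alpha=1$, Theorem \ref{main} gives another proof of the
well-posedness result of \cite{MV}.
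\end{remark}

Section \ref{sec-pre} contains the linear estimates and the Miura identity,
and Section \ref{sec-mult} the multilinear estimates. In Section
\ref{sec-ap} we prove Theorem \ref{apriori} and a stability estimate.
Theorems \ref{main} and \ref{generic} are proved in Section \ref{sec-main},
and Theorem \ref{opt} in Section \ref{sec-opt}.

\section{Preliminaries}\label{sec-pre}
From now on we set $u=-6q$, so that the equation reads
\begin{equation}\label{q}
\LL q=6qq_x.
\end{equation}
We use the following known facts; see \cite{MR01} and
\cite[Theorem 1.3 and Section 4]{V}.

\begin{lemma}\label{known}
For $s>-3/4$, every $q_0\in H^s$ gives rise to an $H^s$-solution, which
depends smoothly on $q_0$ in $\C([0,T],H^s)$ for all $T$. Data in
$H^\infty$ give smooth solutions. For $s\ge0$ and $R>0$ there are $T,C>0$
such that every smooth solution with $\|q_0\|\le R$ satisfies
$$\|q\|_{L^\infty_TH^s}+\|q\|_{L^2_TH^{s+\alpha}}\le C\|q_0\|_{H^s}.$$
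\end{lemma}

By the $L^2$ energy estimate, solutions in $\C([0,T],H^\infty)$ are unique
and their $L^2$ norm is nonincreasing.

\subsection{Linear estimates}
For $0<T\le1$, the Airy group satisfies (see \cite{KPV91,KPV93})
\begin{equation}\label{kpv}
\begin{gathered}
\|\partial_xU(t)\varphi\|_{L^\infty_xL^2_T}\lesssim\|\varphi\|,\qquad
\|U(t)\varphi\|_{L^4_xL^\infty_T}\lesssim\|\varphi\|_{H^{1/4}},\\
\|U(t)\varphi\|_{L^2_xL^\infty_T}\lesssim\|\varphi\|_{H^{7/8}}.
\end{gathered}
\end{equation}
In the last estimate any exponent above $3/4$ is allowed. Accordingly we set
\begin{align*}
\|f\|_{S_N}={}&\|f\|_{L^\infty_TL^2_x}+N\|f\|_{L^\infty_xL^2_T}
+N^{-1/4}\|f\|_{L^4_xL^\infty_T}\\
&+N^{-7/8}\|f\|_{L^2_xL^\infty_T}+N^\alpha\|f\|_{L^2_TL^2_x}.
\end{align*}
Let $S^\sigma$ be the Banach space of $f\in\C([0,T],H^\sigma)$ such that
$$\|f\|_{S^\sigma}^2=\sum_NN^{2\sigma}\|f_N\|_{S_N}^2<\infty.$$
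It embeds in $L^2_TH^{\sigma+\alpha}$. Since the norms are invariant under
translations in $x$, the operator $\partial_x$ is bounded from
$S^{\sigma+1}$ to $S^\sigma$. The constants in this section and the next do
not depend on $T\in(0,1]$.

\begin{lemma}\label{lin}
If $f(t)=W(t)\varphi+\int_0^tW(t-t')(F_1+F_2)(t')\,dt'$, then
$$\|f\|_{S^\sigma}\lesssim\|\varphi\|_{H^\sigma}
+\|F_1\|_{L^2_TH^{\sigma-\alpha}}+\|F_2\|_{L^1_TH^\sigma}.$$
\end{lemma}

\begin{proof}
Suppose first that $F_2=0$, and extend $F_1$ by zero for $t>T$. Put
$g(t)=e^{-t}U(-t)f_N(t)$ for $t\ge0$, and extend $g$ evenly in $t$. For
$t>0$,
$$\partial_tg+(1+\Lambda)g=e^{-t}U(-t)P_NF_1.$$
On the spectrum of $g$, the symbol $1+|\xi|^{2\alpha}$ is comparable to
$N^{2\alpha}$. Young's inequality in $t$, for each $\xi$, gives
$$N^\alpha\|g\|_{L^2(\R^2)}+N^{-\alpha}\|\partial_tg\|_{L^2(\R^2)}\lesssim
a_N:=\|\varphi_N\|+N^{-\alpha}\|P_NF_1\|_{L^2_TL^2_x}.$$
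This bounds the last term of $\|f_N\|_{S_N}$. Since
$\int(N^{2\alpha}+N^{-2\alpha}\tau^2)^{-1}d\tau=\pi$, it also gives
$\int\|\F_tg(\tau)\|\,d\tau\lesssim a_N$. Now
$$f_N(t)=\frac{e^t}{\sqrt{2\pi}}\int_\R e^{it\tau}\,U(t)\F_tg(\tau)\,d\tau,
\qquad0\le t\le T.$$
Minkowski's inequality and (\ref{kpv}) bound the other four terms by
$Ca_N$. (For $N=1$, the $L^\infty_xL^2_T$ norm is estimated by Bernstein's
inequality.) We conclude by summing in $N$. The contribution of $F_2$ is
handled by Minkowski's inequality and the estimate just proved for the free
evolution, started at time $t'$.
\end{proof}

\subsection{A Miura identity with dissipation}
Define
$$\Gamma(f,g)=f\Lambda g+g\Lambda f-\Lambda(fg).$$
For $\alpha=1$ this is $2f_xg_x$. For $\alpha<1$, the singular integral
formula for $\Lambda$ yields the classical identity
\begin{equation}\label{gamma0}
\Gamma(f,g)(x)=c_\alpha\int_\R\frac{(f(x+y)-f(x))(g(x+y)-g(x))}{|y|^{1+2\alpha}}\,dy,
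\qquad c_\alpha>0.
\end{equation}
In both cases $\Gamma(f,f)\ge0$ and $\int\Gamma(f,f)=2\|D^\alpha f\|^2$. By
the Cauchy--Schwarz inequality,
\begin{equation}\label{gamma}
\|\Gamma(f,g)\|_{L^1}\le2\|D^\alpha f\|\,\|D^\alpha g\|,\qquad f,g\in H^\alpha.
\end{equation}
Without dissipation, the next identity is the one behind the generalized
Miura transform of \cite{CCT}.

\begin{lemma}\label{miura}
Let $v,r\in\C([0,T],H^\infty)\cap\C^1([0,T],L^2)$. Put $p=v^2+r$ and
$q=v_x+p$. Then
$$\LL q-6qq_x=(\partial_x+2v)(\LL v-6pv_x)+(\LL r-6pr_x)-\Gamma(v,v).$$
\end{lemma}

\begin{proof}
We have $\LL(v^2)=2v\LL v+6v_xv_{xx}-\Gamma(v,v)$, so
$$\LL q=(\partial_x+2v)\LL v+\LL r+6v_xv_{xx}-\Gamma(v,v).$$
On the other hand,
$$qq_x=v_xv_{xx}+(pv_x)_x+pp_x=v_xv_{xx}+(\partial_x+2v)(pv_x)+pr_x.$$
The identity follows by subtraction.
\end{proof}

\section{Multilinear estimates}\label{sec-mult}
Put $\beta=\min(\alpha,1/2)$ and $\nu=\beta/16$. Then
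$s_\alpha^*+1=1/4-\beta/2\ge0$.

\begin{proposition}\label{mult}
If $\sigma\ge1/4-\beta/2$, then
\begin{align}
\|fgh\|_{L^2_TH^{\sigma+1-\beta}}&\lesssim\|f\|_{S^\sigma}\|g\|_{S^\sigma}\|h\|_{S^\sigma},\label{tri}\\
\|fg\|_{L^2_TH^{\sigma+1-\beta}}&\lesssim T^\nu\|f\|_{S^{\sigma+1}}\|g\|_{S^\sigma},\label{bi1}\\
\|fg\|_{L^2_TH^{\sigma}}&\lesssim T^\nu\|f\|_{S^{\sigma}}\|g\|_{S^\sigma}.\label{bi2}
\end{align}
\end{proposition}

\begin{proof}
Let $\rho=\sigma+1-\beta$, which is positive. If $F^{(N)}$ has spectrum in
$\{|\xi|\le6N\}$, Schur's test gives
\begin{equation}\label{schur}
\Big\|\sum_NF^{(N)}\Big\|_{L^2_TH^\rho}^2\lesssim\sum_NN^{2\rho}\|F^{(N)}\|_{L^2_TL^2_x}^2.
\end{equation}
We decompose each factor dyadically and group the terms according to the
largest frequency $N$.

For (\ref{tri}), we may suppose by symmetry that $h$ carries this
frequency. Since $1/4-\sigma\le\beta/2$,
$$\sum_{M\le N}\|f_M\|_{L^4_xL^\infty_T}\le
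\sum_{M\le N}M^{1/4-\sigma}\|f\|_{S^\sigma}\lesssim N^{\beta/2}\|f\|_{S^\sigma},$$
and the same holds for $g$. Placing $h_N$ in $L^\infty_xL^2_T$, we obtain
$$N^\rho\sum_{M,M'\le N}\|f_Mg_{M'}h_N\|_{L^2_TL^2_x}\lesssim
\|f\|_{S^\sigma}\|g\|_{S^\sigma}\,N^\sigma\|h_N\|_{S_N}.$$
Together with (\ref{schur}), this proves (\ref{tri}).

For the bilinear estimates, H\"older's and Bernstein's inequalities give
\begin{align*}
\|f_Mg_N\|_{L^2_TL^2_x}&\lesssim\min\big(M^{7/8}N^{-1},\,T^{1/2}M^{1/2}\big)\|f_M\|_{S_M}\|g_N\|_{S_N}\\
&\le T^\nu M^{7/8}N^{2\nu-1}\|f_M\|_{S_M}\|g_N\|_{S_N}.
\end{align*}
Since $2\nu\le\beta$, it follows that
\begin{align*}
N^\rho\sum_{M\le N}\|f_Mg_N\|_{L^2_TL^2_x}&\lesssim T^\nu\|f\|_{S^1}\,N^\sigma\|g_N\|_{S_N},\\
N^\rho\sum_{M\le N}\|g_Mf_N\|_{L^2_TL^2_x}&\lesssim T^\nu\|g\|_{S^0}\,N^{\sigma+7/8}\|f_N\|_{S_N}.
\end{align*}
With (\ref{schur}), this proves (\ref{bi1}). Since $2\nu\le1/16$, we also have
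$$\sum_{M\le N}\|f_Mg_N\|_{L^2_TH^\sigma}\lesssim
T^\nu N^{-1/16}\|f\|_{S^0}\|g\|_{S^\sigma}.$$
Summing in $N$ and exchanging the roles of $f$ and $g$ gives (\ref{bi2}).
\end{proof}

\section{A priori estimates}\label{sec-ap}
The results of this section hold for all $\alpha\in(0,1]$.

\subsection{Proof of Theorem \ref{apriori}}
Let $\eta=1/100$ and $\kappa\ge1$. Define
$$M_\kappa(w)=w_x+\kappa w+w^2,\qquad
B_\kappa=\{w\in L^2:\|w\|\le\eta\kappa^{1/2}\}.$$
The operator $Q=(\partial_x+\kappa)^{-1}$ is convolution with
$e^{-\kappa x}\mathbf 1_{x>0}$. Hence $\|Qf\|=\|f\|_{-1,\kappa}$ and
$\|Qf\|\le(2\kappa)^{-1/2}\|f\|_{L^1}$. We have $QM_\kappa(w)=w+Q(w^2)$, and
$w\mapsto Q(w^2)$ has Lipschitz constant at most $\sqrt2\,\eta$ on
$B_\kappa$. Therefore, for $w_1,w_2\in B_\kappa$,
\begin{equation}\label{bilip}
\tfrac12\|w_1-w_2\|\le\|M_\kappa(w_1)-M_\kappa(w_2)\|_{-1,\kappa}\le2\|w_1-w_2\|.
\end{equation}
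By the contraction principle, every $q$ with
$\|q\|_{-1,\kappa}<\eta\kappa^{1/2}/2$ equals $M_\kappa(w)$ for a unique
$w\in B_\kappa$. The map $q\mapsto w$ is smooth and commutes with
translations.

We need two more inequalities for $w\in B_\kappa$. Apply (\ref{bilip}) to
$w$ and $w(\cdot+y)$. Then use (\ref{gamma0}) if $\alpha<1$, or divide by
$|y|$ and let $y\to0$ if $\alpha=1$. This gives
\begin{equation}\label{diss}
\tfrac12\|D^\alpha w\|\le\|D^\alpha M_\kappa(w)\|_{-1,\kappa}\le2\|D^\alpha w\|.
\end{equation}
Next, if $f\in L^2$ and $(\partial_x+\kappa+2w)f=g\in L^1$, then
$f=Qg-2Q(wf)$, and so
\begin{equation}\label{res}
\|f\|\le\kappa^{-1/2}\|g\|_{L^1}.
\end{equation}

Let $q$ be a smooth solution with $\|q_0\|_{H^{-1}}\le R$, and let
$\kappa\ge\kappa_0:=1+(10R/\eta)^2$. Then
$\|q_0\|_{-1,\kappa}\le\eta\kappa^{1/2}/10$. On the maximal interval
$[0,T^*)$ where $\|q(t)\|_{-1,\kappa}<\eta\kappa^{1/2}/2$, write
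$q=M_\kappa(w)$. The map $(t,y)\mapsto q(t,\cdot+y)$ is smooth with values
in $H^{-1}$, so $(t,y)\mapsto w(t,\cdot+y)$ is smooth with values in $L^2$.
Thus $w$ is smooth in time with values in $H^\infty$. Lemma \ref{miura}
with $v=w$ and $r=\kappa w$ shows that
\begin{equation}\label{w}
\LL w=\partial_x(2w^3+3\kappa w^2)+F,\qquad
(\partial_x+\kappa+2w)F=\Gamma(w,w).
\end{equation}
By (\ref{res}) and (\ref{gamma}),
\begin{equation}\label{F}
\|F\|\le2\kappa^{-1/2}\|D^\alpha w\|^2.
\end{equation}
Taking the scalar product of (\ref{w}) with $w$, we get
$$\frac12\frac d{dt}\|w\|^2+\|D^\alpha w\|^2=(w,F)\le2\eta\|D^\alpha w\|^2.$$
Consequently
\begin{equation}\label{energy}
\|w(t)\|^2+\int_0^t\|D^\alpha w\|^2dt'\le\|w(0)\|^2.
\end{equation}
By (\ref{bilip}) and (\ref{diss}),
\begin{equation}\label{ap1}
\|q(t)\|_{-1,\kappa}^2+\int_0^t\|D^\alpha q\|_{-1,\kappa}^2dt'\le16\|q_0\|_{-1,\kappa}^2.
\end{equation}
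In particular $\|q(t)\|_{-1,\kappa}\le\frac25\eta\kappa^{1/2}$, which forces
$T^*=\infty$. This proves (\ref{ap}) for $s=-1$.

For $-1<s<0$, the integral
$\int_\kappa^\infty\lambda^{2s+1}(\xi^2+\lambda^2)^{-1}d\lambda$ is
comparable to $(\xi^2+\kappa^2)^s$. We write (\ref{ap1}) with parameter
$\lambda$, multiply by $\lambda^{2s+1}$ and integrate over
$\lambda\ge\kappa$. This gives (\ref{ap}).\qed

\medskip
Estimate (\ref{ap}) also holds for every $H^s$-solution with
$\|q_0\|_{H^{-1}}<R$. Indeed, it applies to the smooth solutions
$q(\cdot+\tau)$ for small $\tau>0$, and we let $\tau\to0$.

\subsection{Smoothing and stability}
\begin{lemma}\label{smoothing}
Let $m\ge0$ and $\tau,R>0$. Smooth solutions with $\|q_0\|_{H^{-1}}\le R$
satisfy $\sup_{t\ge\tau}\|q(t)\|_{H^m}\le C(m,\tau,R)$.
\end{lemma}

\begin{proof}
Call an index $s$ good if such a bound holds in $H^s$ for every $\tau>0$.
By Theorem \ref{apriori}, $-1$ is good. Let $s\ge-1$ be good. Put
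$s'=\min(s+\alpha,0)$ if $s<0$, and $s'=s+\alpha$ if $s\ge0$. It suffices
to show that $s'$ is good.

Let $t\ge\tau$ and $\ell=\tau/2$. If $s\ge0$, the $L^2$ norm is bounded on
$[\tau/2,\infty)$. In that case we decrease $\ell$, in terms of $s,\tau,R$
only, so that Lemma \ref{known} applies with indices $s$ and $s'$ on
intervals of length $\ell$.

Starting from time $t-\ell$, Theorem \ref{apriori} (if $s<0$) or Lemma
\ref{known} (if $s\ge0$) bounds $\int_{t-\ell}^t\|q\|_{H^{s'}}^2$. Hence
$\|q(t')\|_{H^{s'}}\le C(s,\tau,R)$ for some $t'\in[t-\ell,t]$. We propagate
this bound to time $t$ by Theorem \ref{apriori} if $s'<0$, by the decay of
the $L^2$ norm if $s'=0$, and by Lemma \ref{known} if $s'>0$.
\end{proof}

Kato's local smoothing argument \cite{Kato} applies to (\ref{w}). Let
$I_j=[j,j+1]$.

\begin{lemma}\label{kato}
Let $q=M_\kappa(w)$ be a smooth solution as above, with
$\|q_0\|_{H^{-1}}\le R$ and $\kappa=\kappa_0(R)$. For every $T>0$,
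$$\sup_{j\in\mathbb Z}\int_0^T\|w(t)\|_{L^\infty(I_j)}^2\,dt\le C(R,T).$$
\end{lemma}

\begin{proof}
With $\phi(x)=\tanh(x-j)$, equation (\ref{w}) gives
\begin{align*}
\frac d{dt}\int\phi w^2+3\int\phi'w_x^2={}&\int\phi'''w^2-\int\phi'(3w^4+4\kappa w^3)\\
&-2(\phi w,\Lambda w)+2(\phi w,F).
\end{align*}
We have $\phi'>0$ and $3w^4+4\kappa w^3\ge-2\kappa^2w^2$. Multiplication by
$\phi$ is bounded on $H^\alpha$, uniformly in $j$. Using also (\ref{F}), we
see that the right-hand side is at most $C(R)\|w\|_{H^\alpha}^2$. We
integrate in time, use (\ref{energy}), and apply the embedding
$H^1(I_j)\subset L^\infty(I_j)$.
\end{proof}

The next estimate is of weak-strong type: its constant depends on the
regularity of only one of the two solutions.

\begin{proposition}\label{stab}
Let $\bar q$ be a smooth solution, $R>\|\bar q(0)\|_{H^{-1}}$ and $T>0$.
There is $C=C(\bar q,R,T)$ such that every $H^{-1}$-solution $q$ with
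$\|q(0)\|_{H^{-1}}<R$ satisfies
$$\|q-\bar q\|_{L^\infty_TH^{-1}}\le C\|q(0)-\bar q(0)\|_{H^{-1}}.$$
\end{proposition}

\begin{proof}
Replacing $q$ by $q(\cdot+\tau)$ and letting $\tau\to0$, we may assume that
$q$ is smooth. Take $\kappa=\kappa_0(R)$. Let $(w,F)$ and $(\bar w,\bar F)$
be associated with $q$ and $\bar q$ as in (\ref{w}), and put $z=w-\bar w$.
Integration by parts gives
$$\frac12\frac d{dt}\|z\|^2+\|D^\alpha z\|^2=
\int(6\bar w+3\kappa)\bar w_xz^2+2\int\bar w_xz^3+(z,F-\bar F).$$
Moreover,
$$(\partial_x+\kappa+2w)(F-\bar F)=\Gamma(z,z)+2\Gamma(z,\bar w)-2z\bar F.$$
Since $\|z\|\le2\eta\kappa^{1/2}$ and $\kappa\ge1$, estimates (\ref{res})
and (\ref{gamma}) yield
\begin{align*}
|(z,F-\bar F)|&\le4\eta\|D^\alpha z\|^2+4\|z\|\|D^\alpha z\|\|D^\alpha\bar w\|+2\|\bar F\|\|z\|^2\\
&\le\|D^\alpha z\|^2+C\|z\|^2.
\end{align*}
Therefore
$$\frac d{dt}\|z\|^2\le C\big(1+\|\bar w_xz\|_{L^\infty}\big)\|z\|^2\quad\textrm{on }[0,T].$$
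By Lemma \ref{kato}, applied to $w$ and $\bar w$, and Sobolev's inequality
on $[0,T]\times I_j$,
\begin{align*}
\int_0^T\|\bar w_xz\|_{L^\infty}^2dt&\le\sum_j\|\bar w_x\|_{L^\infty([0,T]\times I_j)}^2
\int_0^T\|z\|_{L^\infty(I_j)}^2dt\\
&\le C(R,T)\|\bar w\|_{H^1([0,T],H^2)}^2.
\end{align*}
Gronwall's lemma and (\ref{bilip}) complete the proof.
\end{proof}

\section{Proof of the main results}\label{sec-main}
\subsection{The local problem}
Let $s_\alpha^*\le s\le-3/4$ and $\sigma=s+1$. For a dyadic number $K$, let
$J$ be the multiplier with symbol $(1-\chi(\xi/K))/(i\xi)$, so that
\begin{equation}\label{J}
\partial_xJ+P_{\le K}=\mathrm{Id}.
\end{equation}
We consider pairs $\z=(v,r)$ in $\HH=H^\sigma\times H^{\sigma+1}$ or in
$\bS=S^\sigma\times S^{\sigma+1}$, with the norms
$$\|\z\|_\HH=\|v\|_{H^\sigma}+K^{-2}\|r\|_{H^{\sigma+1}},\qquad
\|\z\|_\bS=\|v\|_{S^\sigma}+K^{-2}\|r\|_{S^{\sigma+1}}.$$
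The constants below do not depend on $K$. Put $\E f=(Jf,P_{\le K}f)$.
Comparing symbols, and using $s<-1/2$ in the last step, we find
\begin{equation}\label{E}
\|\E f\|_\HH\lesssim\Big\|\min\Big(1,\frac{1+|\xi|}K\Big)(1+|\xi|)^s\widehat f\,\Big\|
\lesssim\|f\|_{H^s}\lesssim\|f\|_{L^1}.
\end{equation}
In particular $\|vJf\|_{L^1}\lesssim\|v\|\|f\|_{L^1}$. For $v\in H^\alpha$
with $\|v\|$ small, we can thus define
$$G(v)=\sum_{n\ge0}(-2vJ)^n\,\Gamma(v,v)\in L^1.$$
It satisfies $G+2vJG=\Gamma(v,v)$. We shall solve the system
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\LL v=6(v^2+r)v_x+JG(v),\\
\LL r=6(v^2+r)r_x+P_{\le K}G(v).
\end{array}\right.
\end{equation}

\begin{proposition}\label{local}
There is $\eps>0$, independent of $K$, with the following property. Let
$T=T_K:=K^{-2/\nu}$. For $\|\z_0\|_\HH<\eps$, system (\ref{sys}) has a
solution $\z\in\bS$ with $\z(0)=\z_0$ and $\|\z\|_\bS\lesssim\|\z_0\|_\HH$,
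which depends analytically on $\z_0$. If $\z_0\in H^\infty\times H^\infty$,
then $q=v_x+v^2+r$ is the restriction to $[0,T]$ of a smooth solution of
(\ref{q}).
\end{proposition}

\begin{proof}
Write Duhamel's formula as $\z=W(t)\z_0+\mathcal N(\z)$. We estimate the
terms of $\mathcal N$ in $\bS$ by Lemma \ref{lin}, recalling that
$\beta\le\alpha$.

The cubic terms are $2\partial_x(v^3)$ and $6v^2r_x$. By (\ref{tri}), they
contribute $O(\|\z\|_\bS^3)$.

The quadratic transport terms are $6rv_x=6(rv)_x-6r_xv$ and $6rr_x$. By
(\ref{bi1}) and (\ref{bi2}), they contribute at most
$$CT^\nu\|r\|_{S^{\sigma+1}}\|\z\|_\bS\le CT^\nu K^2\|\z\|_\bS^2=C\|\z\|_\bS^2.$$

Finally, (\ref{E}) and (\ref{gamma}) give
\begin{equation}\label{Gest}
\big\|\E(-2vJ)^n\Gamma(v,v)\big\|_{L^1_T\HH}\le
C^{n+1}\|v\|_{L^\infty_TL^2_x}^n\|v\|_{L^2_TH^\alpha}^2.
\end{equation}
Since $\sigma\ge0$, both norms of $v$ on the right are $O(\|\z\|_\bS)$.

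The same bounds hold for the corresponding multilinear maps. Hence
$\mathcal N$ is a power series with no constant or linear term, and it
converges on a ball of $\bS$, with radius and bounds independent of $K$.
The contraction principle and the analytic implicit function theorem give
the first assertion.

The solution map is smooth and commutes with translations in $x$. If $\z_0$
is in $H^\infty\times H^\infty$, then $y\mapsto\z_0(\cdot+y)$ is smooth with
values in $\HH$. Thus $y\mapsto\z(\cdot,\cdot+y)$ is smooth with values in
$\bS$, and $v,r\in\C([0,T],H^\infty)$. By (\ref{sys}), they also lie in
$\C^1([0,T],L^2)$. Lemma \ref{miura} and (\ref{J}) now give
$$\LL q-6qq_x=(\partial_x+2v)JG+P_{\le K}G-\Gamma(v,v)=0.$$
By uniqueness, $q$ agrees on $[0,T]$ with the smooth solution issued from
$q(0)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For $s>-3/4$, existence and smooth dependence are given by Lemma
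\ref{known}, and uniqueness follows from the case $s=-3/4$. So let
$s_\alpha^*\le s\le-3/4$.

For a small $\eps'>0$, independent of $K$, consider the open set
$$\mathcal U_K=\{q_0\in H^s:\|\E q_0\|_\HH<\eps'\}.$$
By (\ref{E}) and dominated convergence, every compact subset of $H^s$ lies
in $\mathcal U_K$ for large $K$. Since
$\|\E(fg)\|_\HH\lesssim\|f\|\|g\|$, the equation
$$\z_0=(v_0,r_0)=\E(q_0-v_0^2)$$
has a unique small solution for each $q_0\in\mathcal U_K$. It satisfies
$\|\z_0\|_\HH<\eps$ and depends analytically on $q_0$. By (\ref{J}),
$q_0=\partial_xv_0+v_0^2+r_0$. The translation argument used above shows
that $v_0,r_0\in H^\infty$ if $q_0\in H^\infty$.

We now apply Proposition \ref{local} and set $\Phi_K(q_0)=v_x+v^2+r$. Since
$L^1\subset H^s$, this defines an analytic map
$$\Phi_K:\mathcal U_K\longrightarrow\C([0,T_K],H^s),$$
which agrees with the smooth flow on $\mathcal U_K\cap H^\infty$.

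\emph{Existence.} Given $q_0$, choose $K$ with $q_0\in\mathcal U_K$. Then
$q=\Phi_K(q_0)$ is a limit of smooth solutions in $\C([0,T_K],H^s)$. By
Lemma \ref{smoothing} and interpolation, the convergence also holds in
$\C([\tau,T_K],H^m)$ for all $\tau>0$ and all $m$. Hence $q$ belongs to
$\C((0,T_K],H^\infty)$ and solves (\ref{q}). We continue it for $t\ge T_K$
by Lemma \ref{known}.

\emph{Uniqueness.} Let $\tilde q$ be any $H^s$-solution with datum $q_0$.
For small $\tau>0$ we have $\tilde q(\tau)\in\mathcal U_K\cap H^\infty$, so
$\tilde q(\cdot+\tau)=\Phi_K(\tilde q(\tau))$ on $[0,T_K]$. Letting
$\tau\to0$ gives $\tilde q=q$ on $[0,T_K]$. For later times we use the
uniqueness of smooth solutions.

\emph{Analyticity.} The compact set $q([0,T])$ lies in some
$\mathcal U_K$. Near $q_0$, the flow on $[0,T]$ is therefore obtained by
applying $\Phi_K$ finitely many times.\qed

\subsection{Proof of Theorem \ref{generic}}
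(a) Let $q_n$ be smooth solutions with $q_n(0)\to q_0$ in $H^s$. Fix
$R>\sup_n\|q_n(0)\|_{H^{-1}}$ and $\kappa=\kappa_0(R)$. Write
$q_n=M_\kappa(w_n)$, and let $F_n$ be as in (\ref{w}). By (\ref{bilip}),
$w_n(0)$ converges in $L^2$ to some $w_0$ with $M_\kappa(w_0)=q_0$.

By Lemma \ref{smoothing} and the equation, $q_n$ and $\partial_tq_n$ are
bounded in every $H^m$ on every interval $[\tau,\infty)$, $\tau>0$. Along a
subsequence, $q_n(t)$ converges for each $t>0$ to some $q(t)$, weakly in
every $H^m$ and locally uniformly in $x$. The limit is locally Lipschitz
from $(0,\infty)$ to every $H^m$, solves (\ref{q}), and satisfies
(\ref{ap}) with $q_0$ on the right-hand side. It remains to show that
$q(t)\to q_0$ in $H^s$ as $t\to0$.

Fix $t>0$. From $w_n=Q(q_n-w_n^2)$ we see that $w_n(t)$ is bounded in
$L^\infty$, and then in $H^1$. Each of its weak limit points lies in
$B_\kappa$ and is mapped to $q(t)$ by $M_\kappa$. By (\ref{bilip}) there is
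only one such point, which we call $w(t)$. By (\ref{energy}),
\begin{equation}\label{lsc}
\|w(t)\|\le\|w_0\|.
\end{equation}

Let $\varphi\in\C_0^\infty$, $t\le1$ and $\lambda\ge\kappa$. We test
(\ref{w}) against $\varphi$ and bound the cubic term by Lemma \ref{kato}:
$$|(w_n(t)-w_n(0),\varphi)|\le C\Big(t^{1/2}+\int_0^t\|F_n\|\,dt'\Big),
\qquad C=C(R,\varphi).$$
By (\ref{F}) and (\ref{diss}), splitting at $|\xi|=\lambda$,
$$\|F_n\|\lesssim\|D^\alpha q_n\|_{-1,\kappa}^2\lesssim
\lambda^2\|q_n\|_{-1,\kappa}^2+\|D^\alpha q_n\|_{-1,\lambda}^2.$$
Using (\ref{ap1}) and letting $n\to\infty$, we obtain
$$|(w(t)-w_0,\varphi)|\le C\big(t^{1/2}+t\lambda^2+\|q_0\|_{-1,\lambda}^2\big).$$
Let $t\to0$ and then $\lambda\to\infty$. This shows that $w(t)\to w_0$
weakly in $L^2$, hence strongly by (\ref{lsc}). Thus $q(t)\to q_0$ in
$H^{-1}$. Finally, (\ref{split}) and (\ref{ap}) give
$$\limsup_{t\to0}\|q(t)-q_0\|_{H^s}\lesssim\|q_0\|_{s,\lambda},$$
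and the right-hand side tends to $0$ as $\lambda\to\infty$.

\medskip
(b) For an integer $k\ge1$, let $\mathcal O_k$ be the union of all open sets
$V\subset H^s$ with the following property: any two $H^s$-solutions with
data in $V$ are at distance at most $1/k$ in $\C([0,k],H^s)$. Put
$\mathcal G=\bigcap_k\mathcal O_k$. This is a $G_\delta$ set, and by
construction the stated uniqueness and convergence hold at each of its
points.

It remains to check that $H^\infty\subset\mathcal O_k$. Let $\bar q$ be a
smooth solution, and let $q$ be an $H^s$-solution with
$\|q(0)-\bar q(0)\|_{H^s}<1$. By (\ref{split}), Proposition \ref{stab} and
(\ref{ap}), we have for all large $\lambda$
$$\sup_{0\le t\le k}\|q(t)-\bar q(t)\|_{H^s}\le
C(\bar q,k)\,\lambda\,\|q(0)-\bar q(0)\|_{H^s}+C\|\bar q(0)\|_{s,\lambda}.$$
Choose $\lambda$ so that the last term is at most $1/(4k)$. The right-hand
side is then at most $1/(2k)$ whenever $q(0)$ is close enough to
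$\bar q(0)$. Hence $\bar q(0)\in\mathcal O_k$.\qed

\section{Proof of Theorem \ref{opt}}\label{sec-opt}
(a) Here $\alpha<1/2$. On $H^\infty$, the directional derivatives of the
flow at $0$ are given by $W(t)$. By density, a Fr\'echet derivative would
equal $W(t)$ on $H^s$. It therefore suffices to find smooth solutions $q$,
depending on a large parameter $N$, and times $t_N\to0$ such that
\begin{equation}\label{goal}
0<\|q(0)\|_{H^s}\to0,\qquad\|q(t_N)-W(t_N)q(0)\|_{H^s}\ge c\|q(0)\|_{H^s}.
\end{equation}
As in Bourgain's argument for KdV \cite{B97}, the obstruction is a resonant
cubic interaction.

We use Proposition \ref{local} with $K=T=1$ and
$\sigma=s^*_\alpha+1=1/4-\alpha/2>0$. Put
$$\delta=N^{-2\sigma}=N^{\alpha-1/2},\qquad A=[N-\delta,N+\delta],\qquad
\widehat h=\mathbf 1_{A\cup(-A)}.$$
Then $h\in H^\infty$ is real, $\|h\|=2N^{-\sigma}$ and
$\|h\|_{H^\sigma}\lesssim1$. Let $\theta>0$ be small, and let $N$ be so
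large that $N^{-\sigma}\le\theta$. Let $\z=(v,r)$ solve (\ref{sys}) with
datum $(\theta h,0)$. Define
$$v_1=W(t)h,\qquad v_3=2\int_0^tW(t-t')\partial_x(v_1^3)\,dt',\qquad
e=\|\z-(\theta v_1,0)\|_\bS.$$
We have $\|\z\|_\bS+e\lesssim\theta$, $\|r\|_{S^{\sigma+1}}\le e$ and
$\|v\|_{L^2_TH^\alpha}\lesssim\theta N^{-\sigma}+e$. By Proposition
\ref{mult} and (\ref{Gest}), the terms of $\mathcal N(\z)$ other than
$2\partial_x(v^3)$ contribute $O(\theta e+\theta^4)$. Hence
$e\lesssim\theta^3+\theta e$, so $e\lesssim\theta^3$. Using (\ref{tri})
once more, we get
\begin{equation}\label{exp}
\|\z-(\theta v_1+\theta^3v_3,0)\|_\bS\lesssim\theta^4.
\end{equation}

Next, $|\widehat{v_3}(t,\xi)|$ is a fixed multiple of
$$|\xi|\,\Big|\int_0^t\int_{\xi_1+\xi_2+\xi_3=\xi}
\exp\Big(-(t-t')|\xi|^{2\alpha}-t'\sum_j|\xi_j|^{2\alpha}-it'\Omega\Big)
\prod_j\widehat h(\xi_j)\,d\xi_1d\xi_2\,dt'\Big|,$$
where $\Omega=3(\xi_1+\xi_2)(\xi_2+\xi_3)(\xi_1+\xi_3)$. Let $\xi\in A$. On
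the support of the integrand, two of the $\xi_j$ lie in $A$ and one lies in
$-A$. Thus $|\Omega|\lesssim N\delta^2=N^{2\alpha}$. This support has
measure $\gtrsim\delta^2$ in $(\xi_1,\xi_2)$. Take $t_N=c_0N^{-2\alpha}$,
with $c_0$ so small that the exponential has real part at least $1/2$. Then
$$|\widehat{v_3}(t_N,\xi)|\gtrsim Nt_N\delta^2\gtrsim1,\qquad\xi\in A.$$

Let $q=v_x+v^2+r$ and $d=q(t_N)-W(t_N)q(0)$. By (\ref{exp}),
$$d=\theta^3\partial_xv_3(t_N)+\big(v(t_N)^2-\theta^2W(t_N)(h^2)\big)+O_{H^{\sigma-1}}(\theta^4).$$
The Fourier transform of the middle term is bounded by $C\theta^2$. Therefore
$$\|\widehat d\,\|_{L^2(A)}\ge(c\theta^3-C\theta^4)N^{1-\sigma}-C\theta^2N^{-\sigma}.$$
For a fixed small $\theta$ and large $N$, this gives
$\|d\|_{H^s}\gtrsim\theta^3N^{s+1-\sigma}$. On the other hand, since
$s\ge-1$,
$$\|q(0)\|_{H^s}\lesssim\theta N^{s+1-\sigma}+\theta^2N^{-2\sigma}
\lesssim\theta N^{s+1-\sigma}.$$
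As $s+1<\sigma$, we obtain (\ref{goal}).

\medskip
(b) We use oscillating data, as in \cite{M}, but only on a time interval of
length $O(n^{-2})$. Fix real $a,\varphi\in\C_0^\infty$ with
$\int a^2\varphi'=1$. Let $f\in H^\infty$ and $0<\theta\le1$. Let $q$ be the
smooth solution with
$$q(0)=f+n\,a(x)\cos(nx).$$
Then $\|q(0)-f\|_{H^s}=O(n^{1+s})$, which tends to $0$. Below,
$0\le t\le t_n:=\theta n^{-2}$, and $n$ is large in terms of $f$ and
$\theta$. The constants may depend on $a$ and $\varphi$, but not on $f$,
$\theta$ or $n$.

The free wave $b=W(t)q(0)$ satisfies $\|b\|\le Cn$ and
$\|b_x\|_{L^\infty}\le Cn^2$. For $g=q-b$, the energy estimate reads
$$\frac12\frac d{dt}\|g\|^2\le3\int b_xg^2+6\int bb_xg\le Cn^2\|g\|^2+Cn^3\|g\|.$$
Since $g(0)=0$, it follows that $\|g(t)\|\le C\theta n$. Moreover,
$$|(n+\zeta)^3-n^3|+|n+\zeta|^{2\alpha}\le Cn^2(1+|\zeta|)^3,\qquad\zeta\in\R,$$
so that $\|W(t)(ae^{inx})-ae^{i(nx+n^3t)}\|\le C\theta$. Altogether,
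$$\|q(t)-n\,a\cos(nx+n^3t)\|\le C\theta n.$$
Testing (\ref{q}) against $\varphi$, we find
\begin{align*}
(q(t_n)-q(0),\varphi)&=\int_0^{t_n}(q,\varphi'''-\Lambda\varphi)\,dt-3\int_0^{t_n}(q^2,\varphi')\,dt\\
&=-\tfrac32\theta+O(\theta^2)+o(1)\qquad(n\to\infty).
\end{align*}
We fix $\theta$ small, independently of $f$. Then
$|(q(t_n)-q(0),\varphi)|\ge\theta$ for all large $n$.

Given $q_0\in H^s$, take $f_k\in H^\infty$ with $f_k\to q_0$ in $H^s$. Apply
the construction to $f_k$, with $n=n_k\ge k$ so large that also
$\|q(0)-f_k\|_{H^s}\le1/k$. This gives the required sequence of solutions.
Their pairings with $\varphi$ are not equicontinuous at $t=0$, so they
cannot converge uniformly on any interval $[0,T]$.\qed

\begin{thebibliography}{99}
\bibitem{B93} J. Bourgain, Fourier transform restriction phenomena for
certain lattice subsets and applications to nonlinear evolution equations
II, \emph{Geom. Funct. Anal.} 3 (1993).

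\bibitem{B97} J. Bourgain, Periodic Korteweg de Vries equation with measures
as initial data, \emph{Selecta Math.} 3 (1997).

\bibitem{BK} T. Buckmaster and H. Koch, The Korteweg-de Vries equation at
$H^{-1}$ regularity, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 32
(2015).

\bibitem{CGS} X. Carvajal, P. Gamboa and R. Santos, Sharp well-posedness and
ill-posedness results for dissipative KdV equations on the real line,
arXiv:1905.06433.

\bibitem{CCR} A. Chapouto, S. Correia and J. P. Ramos, Gauge transform for
the Korteweg-de Vries equation and well-posedness below the $H^{-1}$-scale,
arXiv:2601.15060.

\bibitem{CLM} W. Chen, J. Li and C. Miao, The well-posedness of Cauchy
problem for dissipative modified Korteweg de Vries equations,
arXiv:math/0701602.

\bibitem{CCT} M. Christ, J. Colliander and T. Tao, Asymptotics, frequency
modulation, and low regularity ill-posedness for canonical defocusing
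equations, \emph{Amer. J. Math.} 125 (2003).

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and
T. Tao, Sharp global well-posedness for KdV and modified KdV on $\R$ and
$\mathbb T$, \emph{J. Amer. Math. Soc.} 16 (2003).

\bibitem{Guo} Z. Guo, Global well-posedness of Korteweg-de Vries equation in
$H^{-3/4}(\R)$, \emph{J. Math. Pures Appl.} 91 (2009).

\bibitem{GW} Z. Guo and B. Wang, Global well-posedness and inviscid limit
for the Korteweg-de Vries-Burgers equation, \emph{J. Differential Equations}
246 (2009).

\bibitem{Kato} T. Kato, On the Cauchy problem for the (generalized)
Korteweg-de Vries equation, \emph{Adv. Math. Suppl. Stud.} 8 (1983).

\bibitem{KPV91} C. E. Kenig, G. Ponce and L. Vega, Well-posedness of the
initial value problem for the Korteweg-de Vries equation, \emph{J. Amer.
Math. Soc.} 4 (1991), 323--347.

\bibitem{KPV93} C. E. Kenig, G. Ponce and L. Vega, Well-posedness and
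scattering results for the generalized Korteweg-de Vries equation via the
contraction principle, \emph{Comm. Pure Appl. Math.} 46 (1993), 527--620.

\bibitem{KPV96} C. E. Kenig, G. Ponce and L. Vega, A bilinear estimate with
applications to the KdV equation, \emph{J. Amer. Math. Soc.} 9 (1996),
573--603.

\bibitem{KV} R. Killip and M. Vi\c{s}an, KdV is well-posed in $H^{-1}$,
\emph{Ann. of Math.} 190 (2019), 249--305.

\bibitem{KVZ} R. Killip, M. Vi\c{s}an and X. Zhang, Low regularity
conservation laws for integrable PDE, \emph{Geom. Funct. Anal.} 28 (2018).

\bibitem{Kis} N. Kishimoto, Well-posedness of the Cauchy problem for the
Korteweg-de Vries equation at the critical regularity, \emph{Differential
Integral Equations} 22 (2009).

\bibitem{KKL} F. Klaus, H. Koch and B. Liu, Well-posedness for the KdV
hierarchy, preprint, 2023.

\bibitem{M} L. Molinet, A note on ill posedness for the KdV equation,
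\emph{Differential Integral Equations} 24 (2011).

\bibitem{MR01} L. Molinet and F. Ribaud, The Cauchy problem for dissipative
Korteweg de Vries equations in Sobolev spaces of negative order,
\emph{Indiana Univ. Math. J.} 50 (2001).

\bibitem{MR02} L. Molinet and F. Ribaud, On the low regularity of the
Korteweg-de Vries-Burgers equation, \emph{Int. Math. Res. Not.} (2002).

\bibitem{MV} L. Molinet and S. Vento, Sharp ill-posedness and well-posedness
results for the KdV-Burgers equation: the real line case, \emph{Ann. Sc.
Norm. Super. Pisa Cl. Sci.} 10 (2011), 531--560.

\bibitem{V} S. Vento, Global well-posedness for dissipative Korteweg-de
Vries equations, \emph{Funkcial. Ekvac.} 54 (2011). Numbering refers to the
preprint arXiv:0706.1730.
\end{thebibliography}

\end{document}
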